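\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Supermodular Extension of Vizing's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vizing's theorem bounds the number of colors needed for the edges of a multigraph, and a theorem of Schrijver colors a finite set so as to meet demands given by an intersecting supermodular function. Mizutani unified the two results in a coloring theorem for intersecting 2/3-supermodular functions.

This paper gives a short, self-contained proof of Mizutani's theorem. The proof attaches to each set its rivals, the intersecting sets with which it cannot be uncrossed, and replaces the case analysis of the original proof by a count of missing colors. It also works under a weaker hypothesis, consisting of one inequality for each pair of rivals.
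\end{abstract}

\section{Introduction}
\subsection{Edge-coloring}
Let $G=(V,E)$ be a loopless multigraph. We write $\delta(v)$ for the set of edges at a vertex $v$, and put $\deg(v)=|\delta(v)|$. The number of edges joining two vertices $v$ and $w$ is $\mu(v,w)$, and $\mu(v)$ is its maximum over $w$. Let $\Delta(G)$ and $\mu(G)$ be the largest values of $\deg(v)$ and $\mu(v)$. The \textit{chromatic index} $\chi'(G)$ is the least number of matchings that cover $E$. It equals $\Delta(G)$ for bipartite $G$ by a theorem of K\H{o}nig \cite{konig1916}, and in general it obeys the following bound.

\begin{thm}[Vizing \cite{vizing1965}]
\label{thm:vizing}
Every loopless multigraph $G$ satisfies $\chi'(G)\leq \Delta(G)+\mu(G)$.
\end{thm}

Put $[k]=\{1,\ldots,k\}$, and let $\pi(X)$ denote the image of a set $X$ under a map $\pi$. A map $\pi:E\rightarrow[k]$ is a proper edge-coloring exactly when $|\pi(\delta(v))|\geq\deg(v)$ for all $v$. Gupta \cite{gupta1974} and Fournier \cite{fournier1977} studied other lower bounds on $|\pi(\delta(v))|$, and Mizutani extended one of their results to general demands.

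\begin{thm}[Mizutani \cite{mizutani}]
\label{thm:graph}
Let $k\in\mathbf{Z}_{>0}$, and let $c:V\rightarrow\mathbf{Z}_+$ satisfy $c(v)\leq\min\{\deg(v),k\}$ for all $v$. If no two vertices $v$ with $c(v)+\mu(v)>k$ are adjacent, then some $\pi:E\rightarrow[k]$ satisfies $|\pi(\delta(v))|\geq c(v)$ for all $v$.
\end{thm}
\noindent Taking $c=\deg$ and $k=\Delta(G)+\mu(G)$ recovers Theorem \ref{thm:vizing}.

\subsection{Supermodular coloring theorems}
Let $U$ be a finite set, $\mathcal{F}\subseteq 2^U$, and $g:\mathcal{F}\rightarrow\mathbf{Z}$. We say that $X,Y\in\mathcal{F}$ form a \textit{supermodular pair} if
\[
X\cup Y,\ X\cap Y\in\mathcal{F}\qquad\text{and}\qquad g(X)+g(Y)\leq g(X\cup Y)+g(X\cap Y).
\]
The function $g$ is \textit{intersecting supermodular} if any two members of $\mathcal{F}$ with a common element form a supermodular pair. Schrijver \cite{schrijver1985} generalized K\H{o}nig's theorem to two such functions. For a single function, his result reads as follows.

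\begin{thm}[Schrijver \cite{schrijver1985}]
\label{thm:schrijver}
Let $g:\mathcal{F}\rightarrow\mathbf{Z}$ be intersecting supermodular, and let $k\in\mathbf{Z}_{>0}$. If $g(X)\leq\min\{|X|,k\}$ for all $X\in\mathcal{F}$, then some $\pi:U\rightarrow[k]$ satisfies $|\pi(X)|\geq g(X)$ for all $X\in\mathcal{F}$.
\end{thm}

The common generalization of Theorems \ref{thm:graph} and \ref{thm:schrijver} requires three notions from \cite{mizutani}. The function $g$ is \textit{intersecting 2/3-supermodular} if, whenever three distinct members of $\mathcal{F}$ have a common element, at least two of the three pairs among them are supermodular pairs. (This includes the condition on the domain, called \textit{intersecting 2/3-laminarity} in \cite{mizutani}.) A subfamily of $\mathcal{F}$ is \textit{$g$-laminar} if any two of its members are disjoint, are nested, or form a supermodular pair. Finally, $D_{\mathcal{F}}(X)$ is the largest value of $|X\cap Y|$ over the sets $Y\in\mathcal{F}$ with $X\not\subseteq Y\not\subseteq X$, and is $0$ if there is no such $Y$.

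\begin{thm}[Mizutani \cite{mizutani}]
\label{thm:mizutani}
Let $g:\mathcal{F}\rightarrow\mathbf{Z}$ be intersecting 2/3-supermodular, and let $k\in\mathbf{Z}_{>0}$. Assume that $g(X)\leq\min\{|X|,k\}$ for all $X\in\mathcal{F}$, and that $\mathcal{L}=\{X\in\mathcal{F}\mid g(X)+D_{\mathcal{F}}(X)>k\}$ is $g$-laminar. Then some $\pi:U\rightarrow[k]$ satisfies $|\pi(X)|\geq g(X)$ for all $X\in\mathcal{F}$.
\end{thm}

The only earlier proof known to us is the one in \cite{mizutani}, which adapts the sequential recoloring of Berge and Fournier \cite{berge1991} and runs through twelve claims. It shifts colors along a sequence of elements in a central set, and then grows a two-colored chain one element at a time while tracking the constraint that is currently violated. If the chain returns to the center, part of the shift has to be undone, which takes a long case analysis.

Our aim is a short proof of Theorem \ref{thm:mizutani}. Call $X,Y\in\mathcal{F}$ \textit{rivals} if they intersect but do not form a supermodular pair. We prove the following stronger statement, in which $\mathcal{L}$ and $D_{\mathcal{F}}$ no longer appear.

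\begin{thm}
\label{thm:main}
Let $g:\mathcal{F}\rightarrow\mathbf{Z}$ be intersecting 2/3-supermodular, and let $k\in\mathbf{Z}_{>0}$. Assume that $g(X)\leq\min\{|X|,k\}$ for all $X\in\mathcal{F}$, and that
\begin{align}
\label{eq:rival}
\min\{g(X),g(Y)\}+|X\cap Y|\leq k
\end{align}
for all rivals $X,Y$. Then some $\pi:U\rightarrow[k]$ satisfies $|\pi(X)|\geq g(X)$ for all $X\in\mathcal{F}$.
\end{thm}

Three points make the proof short. First, the rivals of the center play the role of the neighbors of a vertex, and they do not depend on the coloring. Second, the center is chosen with the largest possible demand, so it never has to be changed. Third, all two-colored chains are defined at once, and we only ever recolor a chain that avoids the center. Chains that meet the center are merely counted, so the hardest case of \cite{mizutani} does not arise.

Several ingredients are borrowed. Extremal partial colorings and the uncrossing of tight sets come from Schrijver \cite{schrijver1985} and Mizutani \cite{mizutani}, and Claim \ref{clm:tight} below is a variant of the uncrossing step in \cite{mizutani}. Claim \ref{clm:chain} adapts Schrijver's idea of recoloring two color classes under the control of tight sets. The digraph on the center follows Kostochka's proof of Vizing's theorem \cite{kostochka2014}, and Claims \ref{clm:reach} and \ref{clm:meet} correspond to his lemmas on reachable vertices. Counting the missing colors in a fan goes back to Vizing \cite{vizing1965}, Andersen \cite{andersen1977}, and Goldberg \cite{goldberg1984}; see also \cite{stiebitz2012}. No result of these works is assumed in the proof. We do not revisit the algorithmic part of \cite{mizutani}.

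\subsection{Organization of the paper}
Section \ref{sec:rivals} expresses intersecting 2/3-supermodularity in terms of rivals. Section \ref{sec:proof} proves Theorem \ref{thm:main}. Section \ref{sec:impl} deduces Theorem \ref{thm:mizutani} and the other theorems above, and shows that the hypothesis of Theorem \ref{thm:main} is strictly weaker than that of Theorem \ref{thm:mizutani}.

\section{Intersecting 2/3-supermodular functions and rivals}
\label{sec:rivals}
Nested or equal sets always form a supermodular pair, so neither of two rivals contains the other. The proof uses 2/3-supermodularity only through the next claim.

\begin{clm}
\label{clm:unique}
Let $g$ be intersecting 2/3-supermodular, and let $u\in X\in\mathcal{F}$. Then at most one rival of $X$ contains $u$.
\end{clm}
\begin{proof}
Two such rivals, together with $X$, would be three distinct sets containing $u$ with at most one supermodular pair among them.
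\end{proof}

\begin{ex}
\label{ex:graph}
Let $\mathcal{F}=\{\delta(v)\mid v\in V\}$ for a loopless multigraph. No edge lies in three members of $\mathcal{F}$, so every $g:\mathcal{F}\rightarrow\mathbf{Z}$ is intersecting 2/3-supermodular, as noted in \cite{mizutani}. A rival of $\delta(v)$ containing an edge $vw$ can only be $\delta(w)$.
\end{ex}

\section{Proof of the supermodular extension}
\label{sec:proof}
Let $g$ and $k$ be as in Theorem \ref{thm:main}. In this section, a \textit{coloring} is a map $\pi:U\rightarrow\mathbf{Z}_{>0}$ that uses each color greater than $k$ at most once. An element whose color exceeds $k$ is \textit{pending}. A coloring $\pi$ is \textit{feasible} if $|\pi(X)|\geq g(X)$ for all $X\in\mathcal{F}$. Every injective coloring is feasible, and we seek a feasible coloring without pending elements.

For a feasible $\pi$, a set $X\in\mathcal{F}$ is \textit{tight} (or \textit{$\pi$-tight}) if $|\pi(X)|=g(X)$. The words maximal and minimal refer to inclusion. We begin with two claims about an arbitrary feasible coloring $\pi$.

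\begin{clm}
\label{clm:tight}
Let $X$ and $Y$ be tight sets with $X\cap Y\neq\emptyset$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If they are not rivals, then $X\cup Y$ and $X\cap Y$ are tight, and $\pi(X\cap Y)=\pi(X)\cap\pi(Y)$.
\item If $Y$ is a maximal tight set and $X\not\subseteq Y$, then $X$ is a rival of $Y$ and a maximal tight set.
\end{enumerate}
\end{clm}
\begin{proof}
(a) We have
\begin{align*}
|\pi(X\cup Y)|+|\pi(X)\cap\pi(Y)|&=|\pi(X)|+|\pi(Y)|=g(X)+g(Y)\\
&\leq g(X\cup Y)+g(X\cap Y)\leq|\pi(X\cup Y)|+|\pi(X\cap Y)|.
\end{align*}
As $\pi(X\cap Y)\subseteq\pi(X)\cap\pi(Y)$, equality holds throughout.

(b) Every tight set $X'\supseteq X$ is a rival of $Y$, since otherwise $X'\cup Y\supsetneq Y$ is tight by (a). All these sets contain $X\cap Y$, so $X$ is the only one by Claim \ref{clm:unique}.
\end{proof}

\begin{clm}
\label{clm:chain}
Let $\alpha,\beta\in[k]$ be distinct. The elements of color $\alpha$ or $\beta$ can be partitioned into sets, called \textup{$\{\alpha,\beta\}$-chains}, such that each chain $K$ has the following properties.
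\begin{enumerate}[label=\textup{(\alph*)}]
\item Interchanging $\alpha$ and $\beta$ on $K$ gives a feasible coloring.
\item $K$ meets at most two maximal tight sets $X$ with $\{\alpha,\beta\}\not\subseteq\pi(X)$.
\end{enumerate}
\end{clm}
\begin{proof}
Call a set $X$ \textit{bicolored} if $\alpha,\beta\in\pi(X)$. Let $\mathcal{A}$ consist of the minimal sets among the bicolored tight sets, and let $\mathcal{B}$ consist of those maximal tight sets that are not bicolored. For each $A\in\mathcal{A}$, draw one edge between an element of $A$ of color $\alpha$ and an element of $A$ of color $\beta$. This defines a multigraph on the elements of color $\alpha$ or $\beta$. The chains are the vertex sets of its components.

(a) The interchange lowers $|\pi(X)|$ by at most one, and only if $X$ ceases to be bicolored. A bicolored tight set contains a member of $\mathcal{A}$, hence both ends of an edge, so it stays bicolored.

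(b) Any two distinct intersecting members of $\mathcal{A}\cup\mathcal{B}$ are rivals. If both lie in $\mathcal{A}$, this follows from Claim \ref{clm:tight}(a) and minimality. If one lies in $\mathcal{B}$, then it does not contain the other, and Claim \ref{clm:tight}(b) applies. By Claim \ref{clm:unique}, each element therefore lies in at most two members of $\mathcal{A}\cup\mathcal{B}$. Since $K$ spans at least $|K|-1$ edges,
\[
\sum_{B\in\mathcal{B}}|B\cap K|\leq 2|K|-\sum_{A\in\mathcal{A}}|A\cap K|\leq 2|K|-2(|K|-1)=2.\qedhere
\]
\end{proof}

With these claims in hand, we turn to the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call a feasible coloring \textit{optimal} if it has the fewest pending elements, and suppose that this number is positive. If $\pi$ is optimal, $u$ is pending, and $\gamma\in[k]$, then recoloring $u$ with $\gamma$ must destroy feasibility. This recoloring lowers $|\pi(X)|$ by at most one, and only if $u\in X$ and $\gamma\in\pi(X)$. Hence
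\begin{align}
\label{eq:block}
\text{some $\pi$-tight set $X$ satisfies $u\in X$ and $\gamma\in\pi(X)$.}
\end{align}

We may thus choose an optimal coloring $\pi_0$ and a $\pi_0$-tight set $Z$ containing a pending element. Among all such pairs $(\pi_0,Z)$, take one with $g(Z)$ largest and, subject to this, with $|Z|$ largest. The set $\pi_0(Z)$ has at most $k$ colors and one of them exceeds $k$, so we can fix $\beta\in[k]\setminus\pi_0(Z)$.

Call a coloring $\pi$ \textit{admissible} if it is optimal and $\pi(Z)=\pi_0(Z)$. Then $Z$ is $\pi$-tight and contains a pending element. Moreover, $Z$ is a maximal $\pi$-tight set, because a tight set $X\supsetneq Z$ would have $g(X)=|\pi(X)|\geq g(Z)$ and $|X|>|Z|$.

For $u\in Z$, let $Y_u$ be the rival of $Z$ containing $u$, if there is one. It is unique by Claim \ref{clm:unique}, so $Y_v=Y_u$ for every $v\in Y_u\cap Z$. Given an admissible $\pi$, define a digraph on $Z$ by
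\[
u\rightarrow v\quad\Longleftrightarrow\quad Y_u\text{ exists and }\pi(v)\in[k]\setminus\pi(Y_u).
\]
A \textit{fan} is a directed path, possibly of length zero, that starts at a pending element. Let $R_\pi\subseteq Z$ be the set of elements reached by fans.

\begin{clm}
\label{clm:reach}
If $\pi$ is admissible and $v\in R_\pi$, then $Y_v$ exists, $Y_v$ is $\pi$-tight, $\beta\in\pi(Y_v)$, and $g(Y_v)\leq g(Z)$.
\end{clm}
\noindent By Claim \ref{clm:tight}(b), such a set $Y_v$ is in fact a maximal $\pi$-tight set.
\begin{proof}
Let $u_0,\ldots,u_l=v$ be a shortest fan to $v$. We use induction on $l$, for all admissible colorings at once. If $l=0$, then (\ref{eq:block}) gives a tight set $X\ni v$ with $\beta\in\pi(X)$. As $X\not\subseteq Z$, Claim \ref{clm:tight}(b) shows that $X=Y_v$. The choice of $Z$ gives $g(X)\leq g(Z)$.

Let $l\geq 1$, and obtain $\pi'$ from $\pi$ by exchanging the colors of $u_0$ and $u_1$. Since $\pi(u_0)$ exceeds $k$ and is used only once,
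\begin{align}
\label{eq:shift}
|\pi'(X)|\geq|\pi(X)|\quad\text{and}\quad\pi'(X)\cap[k]\subseteq\pi(X)\qquad\text{whenever }u_0\notin X.
\end{align}
Suppose that $|\pi'(X)|<g(X)$ for some $X\in\mathcal{F}$. Then $u_0\in X$ by (\ref{eq:shift}), and $u_1\notin X$ because $\pi'(X)\neq\pi(X)$. So only $u_0$ is recolored in $X$, which forces $X$ to be $\pi$-tight with $\pi(u_1)\in\pi(X)$. As $u_0\rightarrow u_1$, we get $X\not\subseteq Y_{u_0}$. By the case $l=0$, the set $Y_{u_0}$ is a maximal $\pi$-tight set, so $X$ is its rival by Claim \ref{clm:tight}(b). Claim \ref{clm:unique} now gives $X=Z$, contrary to $u_1\notin X$. Hence $\pi'$ is feasible, and so admissible.

For $1\leq i<l$ we have $u_0\notin Y_{u_i}$, since otherwise $Y_{u_i}=Y_{u_0}$ and the arc $u_0\rightarrow u_{i+1}$ shortens the fan. By (\ref{eq:shift}), then, $u_1,\ldots,u_l$ is a fan for $\pi'$. By induction, $Y_v$ exists and has the asserted properties for $\pi'$. If $u_0\notin Y_v$, they carry over to $\pi$ by (\ref{eq:shift}) and the feasibility of $\pi$. If $u_0\in Y_v$, then $Y_v=Y_{u_0}$ and the case $l=0$ applies.
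\end{proof}

Now fix an admissible $\pi$, and fix its $\{\alpha,\beta\}$-chains for each $\alpha\in[k]\setminus\{\beta\}$.

\begin{clm}
\label{clm:meet}
If $v\in R_\pi$ and $\alpha\in[k]\setminus\pi(Y_v)$, then every $\{\alpha,\beta\}$-chain that meets $Y_v$ also meets $Z$.
\end{clm}
\begin{proof}
Suppose that a chain $K$ meets $Y_v$ but not $Z$. Interchange $\alpha$ and $\beta$ on $K$. The resulting coloring $\pi'$ agrees with $\pi$ on $Z$, and is admissible by Claim \ref{clm:chain}(a).

On a fan for $\pi$ ending at $v$, let $w$ be the first element such that $K$ meets $Y_w$ and $\alpha\notin\pi(Y_w)$. For each earlier element $u$, either $K$ avoids $Y_u$, or $\pi(Y_u)$ contains both $\alpha$ and $\beta$ (the latter by Claim \ref{clm:reach}). In both cases $\pi'(Y_u)\subseteq\pi(Y_u)$. So the fan up to $w$ is also a fan for $\pi'$.

By Claim \ref{clm:reach}, the set $Y_w$ is tight and contains the color $\beta$ under both $\pi$ and $\pi'$. But the elements of $K\cap Y_w$ change from $\beta$ to $\alpha$. Thus $|\pi'(Y_w)|=|\pi(Y_w)|+1$, a contradiction.
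\end{proof}

It remains to count. Put
\[
\mathcal{Y}=\{Y_v\mid v\in R_\pi\},\qquad P=\{(Y,\alpha)\mid Y\in\mathcal{Y},\ \alpha\in[k]\setminus\pi(Y)\}.
\]
By Claim \ref{clm:reach}, each $Y\in\mathcal{Y}$ is a tight rival of $Z$ with $g(Y)\leq g(Z)$. Hence (\ref{eq:rival}) yields
\begin{align}
\label{eq:count}
|R_\pi|\leq\sum_{Y\in\mathcal{Y}}|Y\cap Z|\leq\sum_{Y\in\mathcal{Y}}\bigl(k-g(Y)\bigr)=\sum_{Y\in\mathcal{Y}}\bigl(k-|\pi(Y)|\bigr)\leq|P|.
\end{align}

On the other hand, let $(Y,\alpha)\in P$, say $Y=Y_v$ with $v\in R_\pi$. Since $\beta\in\pi(Y)$, some $\{\alpha,\beta\}$-chain meets $Y$. By Claim \ref{clm:meet}, this chain contains an element of $Z$; choose one and call it $\varphi(Y,\alpha)$. Its color is $\alpha$, because $\beta\notin\pi(Z)$. Therefore $v\rightarrow\varphi(Y,\alpha)$, and $\varphi(Y,\alpha)$ is an element of $R_\pi$ that is not pending.

The map $\varphi$ is injective. Indeed, if $\varphi(Y,\alpha)=\varphi(Y',\alpha')$, then $\alpha=\alpha'$, and a single $\{\alpha,\beta\}$-chain meets $Y$, $Y'$, and $Z$. These are maximal tight sets, each missing $\alpha$ or $\beta$, and $Z\neq Y,Y'$. So $Y=Y'$ by Claim \ref{clm:chain}(b). As $R_\pi$ contains a pending element, we obtain $|P|<|R_\pi|$, contradicting (\ref{eq:count}).
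\end{proof}

\section{Implications of the supermodular extension}
\label{sec:impl}
We first derive Mizutani's theorem.

\begin{proof}[Proof of Theorem \ref{thm:mizutani}]
Let $X$ and $Y$ be rivals. They are not disjoint, not nested, and not a supermodular pair, so they cannot both belong to the $g$-laminar family $\mathcal{L}$. Say $X\notin\mathcal{L}$. Since $X\not\subseteq Y\not\subseteq X$, we have $g(X)+|X\cap Y|\leq g(X)+D_{\mathcal{F}}(X)\leq k$. Thus (\ref{eq:rival}) holds, and Theorem \ref{thm:main} applies.
\end{proof}

Theorem \ref{thm:schrijver} is the case of Theorem \ref{thm:main} in which there are no rivals. For Theorem \ref{thm:graph}, take $\mathcal{F}$ as in Example \ref{ex:graph} and put $g(X)=\max\{c(v)\mid\delta(v)=X\}$. Then (\ref{eq:rival}) holds as soon as
\[
\min\{c(v),c(w)\}+\mu(v,w)\leq k\qquad\text{for all adjacent }v,w,
\]
which the hypothesis of Theorem \ref{thm:graph} guarantees. Finally, Theorem \ref{thm:main} covers instances that Theorem \ref{thm:mizutani} does not.

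\begin{ex}
Take a cycle $v_1v_2v_3v_4$ and double the edges $v_1v_2$ and $v_3v_4$. Let $\mathcal{F}$ consist of the sets $X_i=\delta(v_i)$, let $k=4$, and set $g(X_1)=g(X_4)=2$ and $g(X_2)=g(X_3)=3$. Two of these sets are rivals exactly when their vertices are adjacent. For the edges $v_1v_2$, $v_2v_3$, $v_3v_4$, $v_4v_1$, the left-hand side of (\ref{eq:rival}) equals $4,4,4,3$, so Theorem \ref{thm:main} applies. However, $D_{\mathcal{F}}(X_i)=2$ for all $i$, so $\mathcal{L}=\{X_2,X_3\}$, which is not $g$-laminar.
\end{ex}

\end{document}
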